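\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tL}{\tilde L}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The bihamiltonian hierarchies behind\\ a strange recursion operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We embed the coupled KdV system of Karasu (Kalkanl\i) and Sakovich into a family of hierarchies with Lax operators $AB^{-1}$. Here $A$ and $B$ have orders $m>n\geq2$, one of them is self-adjoint and the other is skew-adjoint. For all $m$ and $n$ we construct a compatible pair of Hamiltonian operators $\fP_0,\fP_1$ and an infinite bihamiltonian hierarchy of local commuting flows. Sergyeyev's theorem (arXiv: {\tt nlin/0406032}) is the case $(m,n)=(3,2)$. For $j\geq1$ the operator $(\fP_1\fP_0^{-1})^j\fP_0$ is weakly nonlocal if and only if $n=2$ and $j=1$, and in that case we find its nonlocal part.

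We also construct nonlocal symmetries of these hierarchies which form a twisted current algebra and commute with all the local flows. For $(m,n)=(3,2)$ this answers the question left open by Sergyeyev.
\end{abstract}

The Painlev\'e analysis of coupled KdV equations led Karasu (Kalkanl\i) \cite{K97} and Sakovich \cite{S99} to the system
\begin{equation}\label{ks}
\begin{aligned}
u_t&=4u_{xxx}-v_{xxx}-12uu_x+vu_x+2uv_x,\\
v_t&=9u_{xxx}-2v_{xxx}-12vu_x-6uv_x+4vv_x.
\end{aligned}
\end{equation}
Karasu (Kalkanl\i), Karasu and Sakovich \cite{ka} derived for it a recursion operator $\fR$ containing $(3D^3-4vD-2v_x)^{-1}$, where $D$ is the total $x$-derivative. Sergyeyev \cite{Ser} then found two compatible Hamiltonian operators whose ratio is $\fR$, one local and one weakly nonlocal. He deduced that the hierarchy of (\ref{ks}) is local and commutative. He also read off from $\fR$ three nonlocal symmetries $\bK_2,\bK_3,\bK_4$, and asked what the $\fR^j\bK_\alpha$ are like and whether their commutators with the local symmetries produce anything new.

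In scalar form, the spectral problem of \cite{S99,ka} reads $(A-\lambda B)\phi=0$ with
\begin{equation}\label{ab32}
A=D^3-2uD-u_x,\qquad B=D^2-v/3.
\end{equation}
Here $A$ is skew-adjoint and $B$ is self-adjoint. We show that this symmetry is all that Sergyeyev's theorem needs, so that it extends to systems with any number of components (Propositions~\ref{p1} and~\ref{p2}). We then determine when the resulting Hamiltonian operators are weakly nonlocal (Proposition~\ref{p3}) and answer his question (Proposition~\ref{p4}).

Several ingredients are known. For $A$ and $B$ without any symmetry, the Lax flows of $AB^{-1}$ are Krichever's rational reductions of KP \cite{Kr}. The Poisson pencil (\ref{pencil}) below is that of the constrained KP hierarchy, see e.g.\ \cite{Ch,Ar}, and loop algebras of squared eigenfunction symmetries for that hierarchy were found in \cite{AGNP}. If $B=1$ or $B=D$, the symmetric reductions are Drinfeld--Sokolov hierarchies \cite{DS}; see \cite{FO,GKS} for nonlocal structures and recursion operators in such cases. Three-term recurrences like (\ref{rec}) were used in \cite{ka}. The difficulty is that the pencil does not restrict to symmetric $A,B$ of opposite parity. For $\ord B\geq2$, the only second Hamiltonian operator we know of in the literature is the one in \cite{Ser}.

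\medskip
Fix $m>n\geq2$ with $k=m-n$ odd, and put $\eps=(-1)^m$. Let
\begin{equation}\label{ab}
A=D^m+\sum_i(u_iD^{m-i}+D^{m-i}u_i),\qquad
B=D^n+\sum_i(v_iD^{n-i}+D^{n-i}v_i),
\end{equation}
where $i$ runs over the even numbers in $[2,m]$ and $[2,n]$ respectively. These are the general monic operators with $A^*=\eps A$ and $B^*=-\eps B$. The $(m+n-1)/2$ fields $u_i,v_i$ form a column $\bu$, and {\em local} means a differential polynomial in $\bu$ over $\mathbb C$. We set
\[
F=F(\lambda)=A-\lambda B,\qquad L=AB^{-1},\qquad \tL=B^{-1}A,\qquad R_s=B^{-1}L^{s/k}\quad(s\in\mathbb Z).
\]
Then $F(\lambda)^*=\eps F(-\lambda)$, $(L^{1/k})^*=-\tL^{1/k}$ and $R_s^*=(-1)^{s+n}R_s$. We give $D$ weight $1$, $u_i$ and $v_i$ weight $i$, and $\lambda$ weight $k$. The {\em vacuum} is $A=D^m$, $B=D^n$, $\lambda=0$.

For a pseudodifferential operator $X$ we use the usual notation $X_\pm$, $\res X$ and $\Tr X=\int\res X\,dx$. A {\em Hamiltonian operator} is a skew-adjoint rational matrix pseudodifferential operator with local coefficients which satisfies the Jacobi identity in the sense of \cite{DSK}. An operator $P$ is {\em weakly nonlocal} \cite{MN} if $P_-$ is a finite sum $\sum f_\alpha D^{-1}g_\alpha^T$, where the entries of $f_\alpha$ and $g_\alpha$ are rational in $\bu$ and its derivatives.

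Kernels are taken in a differential field with constants $\mathbb C$ in which every linear equation has a full set of solutions. The concomitant of a differential operator $G$ is the bidifferential operator defined by $D\langle f,g\rangle_G=f\cdot Gg-G^*f\cdot g$. If a matrix differential operator $G$ has a pseudodifferential inverse, then variation of constants gives
\begin{equation}\label{vc}
(G^{-1})_-=\sum_\alpha\kappa_\alpha D^{-1}\gamma_\alpha^T,\qquad
\langle\gamma_\alpha,\kappa_\beta\rangle_G=\delta_{\alpha\beta},
\end{equation}
where the $\kappa_\alpha$ and $\gamma_\alpha$ are bases of $\ker G$ and $\ker G^*$. The matrix case reduces to the classical scalar one by diagonalizing $G$ with invertible differential operators.

Let $\cX_r$ be the space of pseudodifferential operators modulo differential operators and operators of order $<-r$. Let $\cX_r^\pm$ be the subspaces with $X^*=\pm X$. We write their elements as $\frac12\sum(f_iD^{-i}+D^{-i}f_i)$ with $(-1)^i=\pm1$, which also lifts $\cX_n^\pm$ into $\cX_m^\pm$. For a monic differential operator $G$ of order $r$, the Adler map
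\[
J_GX=(GX)_+G-G(XG)_+=G(XG)_--(GX)_-G
\]
sends $\cX_r$ to differential operators of order $<r$, and the coefficient of $D^{r-1}$ in $J_GX$ is $\res[X,G]$. The map is skew-adjoint with respect to $\Tr$. It is Hamiltonian when the coefficients of $G$ are independent fields \cite{Dic}. Define $J_{AB}$ by
\[
J_F=J_A-\lambda J_{AB}+\lambda^2J_B.
\]
From $(J_GX)^*=-J_{G^*}X^*$ we get
\begin{equation}\label{par}
(J_AX)^*=-J_AX^*,\qquad (J_BX)^*=-J_BX^*,\qquad (J_{AB}X)^*=J_{AB}X^*.
\end{equation}

A covector is a pair $\xi=(X,Y)\in\cX_m^{-\eps}\oplus\cX_n^{\eps}$, paired with a tangent vector $(\dot A,\dot B)$ by $\Tr(X\dot A+Y\dot B)$. Given $\xi$, consider the following linear system for $X_1\in\cX_m^\eps$ and $X_2\in\cX_m^{-\eps}$:
\begin{equation}\label{sys}
\begin{gathered}
X_1=-Y\ \text{ in }\cX_n,\qquad J_AX-J_{AB}X_1+J_BX_2=0,\\
\ord(J_{AB}X_2-J_AX_1)<n.
\end{gathered}
\end{equation}
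Our two operators are
\begin{equation}\label{pp}
\fP_0\xi=(J_AX,\,-J_BY),\qquad \fP_1\xi=(J_AX_2,\;J_{AB}X_2-J_AX_1).
\end{equation}
As usual for a nonlocal operator, $\fP_1\xi=\bQ$ for a particular $\xi$ means that some solution of (\ref{sys}) yields $\bQ$. Suppose that a sequence with $X_j^*=-(-1)^j\eps X_j$ satisfies
\begin{equation}\label{rec}
J_AX_j-J_{AB}X_{j+1}+J_BX_{j+2}=0.
\end{equation}
Then for $\xi=(X_0,-X_1)$ we have
\begin{equation}\label{shift}
\fP_0\xi=(J_AX_0,J_BX_1),\qquad \fP_1\xi=(J_AX_2,J_BX_3).
\end{equation}
Expanding the definitions shows that (\ref{rec}) holds whenever $AX_j=BX_{j+1}$ and $X_jA=X_{j+1}B$ for all $j$. In particular, it holds for $X_j=R_{s+jk}$.

To write $\fP_1$ as a matrix, put $X_1=Z-Y$ with $\ord Z<-n$, and let $\zeta=(Z,X_2)$. Define matrix differential operators $E,N,\Theta$ by
\begin{align*}
\textstyle\int\zeta'\cdot E\zeta\,dx&=\Tr\bigl(X_2'(J_BX_2-J_{AB}Z)+Z'(J_AZ-J_{AB}X_2)\bigr),\\
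\textstyle\int\xi'\cdot N\zeta\,dx&=\Tr\bigl(X'J_AX_2+Y'(J_{AB}X_2-J_AZ)\bigr),\\
\textstyle\int\xi'\cdot\Theta\xi\,dx&=\Tr(Y'J_AY).
\end{align*}
Since $J_A,J_{AB},J_B$ are skew-adjoint, $E^*=-E$, and (\ref{sys}) says that $E\zeta=N^*\xi$. Thus
\begin{equation}\label{p1f}
\fP_1=\Theta+NE^{-1}N^*.
\end{equation}

\begin{prop}\label{p1}
The operators $E$ and $\fP_0$ have pseudodifferential inverses with local coefficients, and $\fP_0,\fP_1$ are compatible Hamiltonian operators. More generally, if $\fR=\fP_1\fP_0^{-1}$, then all linear combinations of the operators $\fP_j=\fR^j\fP_0$, $j\geq0$, are Hamiltonian.
\end{prop}

We first compute two kernels. Both lemmas remain valid when the fields are specialized.

\begin{lem}\label{l1}
The kernel of $J_G$ in $\cX_r$ has the basis $\phi^iD^{-1}\psi^l$, where the $\phi^i$ and $\psi^l$ are bases of $\ker G$ and $\ker G^*$.
\end{lem}

{\em Proof.} The map $X\mapsto M=(XG)_+$ is a bijection from $\cX_r$ onto the differential operators of order $<r$. If $J_GX=0$, then $M$ preserves $\ker G$, and $M$ is determined by its action there. For $X=\phi^iD^{-1}\psi^l$ we have $(GX)_-=(XG)_-=0$, so $J_GX=0$, and $M=\phi^i\langle\psi^l,\cdot\rangle_G$. These $M$ form a basis of $\operatorname{End}(\ker G)$. $\square$

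\begin{lem}\label{l2}
The kernel of $E$ is spanned by
\[
\kappa_s=(R_{s-2k},R_{s-k}),\qquad s=1,3,\dots,2k-1,
\]
and by the pairs $(0,\sum c_{il}\phi^iD^{-1}\phi^l)$, where the $\phi^i$ are a basis of $\ker B$ and $c$ is a constant matrix with $c^T=\eps c$.
\end{lem}

{\em Proof.} We must solve (\ref{sys}) with $\xi=0$. The $\kappa_s$ are solutions by (\ref{rec}), because $R_{s-3k}=0$ in $\cX_m$ and $R_{s-2k}=0$ in $\cX_n$. For the other pairs, $J_BX_2=0$, and $J_{AB}X_2=B(X_2A)_--(AX_2)_-B$ has order $<n$.

Conversely, note that if $X=fD^{-i}+\cdots$ with $n<i<m$, then
\begin{equation}\label{lead}
J_{AB}X=(AX)_+B-B(XA)_+=kf_xD^{m+n-i-1}+\cdots,
\end{equation}
and the exponent is at least $n$. In a solution, $J_{AB}X_1=J_BX_2$ has order $<n$. So if $X_1$ has order greater than $-m$, its leading coefficient is constant. Subtracting multiples of the $\kappa_s$ with $s>k$, we reach $X_1=fD^{-m}$.

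Now $J_AX_1=[f,A]$ and $J_{AB}X_1=[f,B]$. The coefficient of $D^{n-1}$ in $J_BX_2=J_{AB}X_1$ gives $\res[X_2,B]=-nf_x$. The coefficient of $D^{m-1}$ in the last condition of (\ref{sys}) gives $\res[X_2,B]=-mf_x$. Hence $f$ is constant, and subtracting $f\kappa_k$ makes $X_1=0$.

Then $J_BX_2=0$. By Lemma~\ref{l1} we can subtract a pair of the second kind to get $\ord X_2<-n$. Order $-m$ is excluded by parity. Finally, (\ref{lead}) and the $\kappa_s$ with $s<k$ reduce $X_2$ to zero. $\square$

\medskip
{\em Proof of Proposition~\ref{p1}.} Suppose that the entries $G_{il}$ of a square matrix differential operator are homogeneous of weights $r_i+c_l$. Then the matrix $(D^{-r_i}G_{il}D^{-c_l})$ is a constant matrix plus terms of negative order, and the constant matrix depends only on the vacuum value of $G$. If it is singular, the vacuum operator has a solution proportional to $e^{px}$ for every $p$. So if the vacuum kernel is finite-dimensional, a geometric series inverts $G$ with local coefficients. By the two lemmas this applies to $E$ and $\fP_0$.

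Now let $i$ in (\ref{ab}) take odd values as well, so that $A$ and $B$ are arbitrary monic operators. In the coordinates $(F,B)$ the operator $J_F\oplus(-J_B)$ is Hamiltonian for every $\lambda\in\mathbb C$. A covector $(X,Y)$ in the coordinates $(A,B)$ becomes $(X,Y+\lambda X)$ in the coordinates $(F,B)$. Hence in the coordinates $(A,B)$ this operator is $\Pi=\Pi_0-\lambda\Pi_1$, where
\begin{equation}\label{pencil}
\Pi_0(X,Y)=(J_AX,-J_BY),\qquad \Pi_1(X,Y)=(J_{AB}X+J_BY,\,J_BX).
\end{equation}
Split these matrices into blocks according to whether the index of a field is even ($e$) or odd ($o$). When the odd fields vanish, (\ref{par}) shows that $\Pi_0$ is block diagonal with $\Pi_0^{ee}=\fP_0$, and that $\Pi_1$ is block off-diagonal. By Lemma~\ref{l1} and the preceding paragraph, $\Pi^{oo}$ is invertible on the whole space of pairs $(A,B)$.

The Dirac reduction theorem \cite[Theorem 2.2]{DSKV} states that in this situation $\Pi^{ee}-\Pi^{eo}(\Pi^{oo})^{-1}\Pi^{oe}$, with the odd fields set to zero, is Hamiltonian. In our case it equals
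\[
\fP_0-\lambda^2\fP_{-1},\qquad \fP_{-1}=\Pi_1^{eo}(\Pi_0^{oo})^{-1}\Pi_1^{oe}.
\]
This is linear in $\lambda^2$, so $\fP_0$ and $\fP_{-1}$ are compatible Hamiltonian operators.

Regard the solution $X_1,X_2$ of (\ref{sys}) as a pseudodifferential matrix applied to $\xi$, and put $X_3=J_B^{-1}(J_{AB}X_2-J_AX_1)$. The covector $\xi_1=(X_1,-X_2)$ is odd and $\xi_2=(X_2,-X_3)$ is even. By (\ref{sys}) and (\ref{pp}),
\[
\Pi_1\xi_1=\Pi_0\xi,\qquad \Pi_1\xi_2=\Pi_0\xi_1,\qquad \fP_1\xi=\fP_0\xi_2.
\]
The first two identities give $\fP_{-1}\xi_2=\fP_0\xi$. Therefore $\fP_{-1}$ is invertible and $\fP_1=\fP_0\fP_{-1}^{-1}\fP_0$.

De Sole and Kac \cite{DSK} proved that if $H,K$ are compatible Hamiltonian operators and $K$ is invertible, then $K$ and the operators $(HK^{-1})^jH$, $j\geq0$, form a compatible family of Hamiltonian operators. Taking $H=\fP_0$ and $K=\fP_{-1}$ finishes the proof. $\square$

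\medskip
We turn to the hierarchy generated by this pair.

\begin{prop}\label{p2}
For odd $s\geq1$ let $H_s=(k/s)\res L^{s/k}$. The equations
\begin{equation}\label{lax}
A_{t_s}=(L^{s/k})_+A-A(\tL^{s/k})_+,\qquad B_{t_s}=(L^{s/k})_+B-B(\tL^{s/k})_+
\end{equation}
define local, linearly independent, pairwise commuting flows $\bu_{t_s}=\bQ_s$, and
\[
\bQ_s=\fP_0\,\delta H_s/\delta\bu,\qquad \bQ_{s+2k}=\fP_1\,\delta H_s/\delta\bu.
\]
The functionals $\int H_s\,dx$ are conserved by all these flows and are in involution with respect to both $\fP_0$ and $\fP_1$.
\end{prop}

{\em Proof.} From $\dot L=(\dot A-L\dot B)B^{-1}$ we get $\delta H_s/\delta\bu=(R_{s-k},-R_s)$. The right-hand sides of (\ref{lax}) are $J_AR_{s-k}$ and $J_BR_s$. They are local, and by (\ref{par}) they preserve the symmetry of $A$ and $B$. Both Hamiltonian representations follow from (\ref{shift}) with $X_j=R_{s+(j-1)k}$.

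Equations (\ref{lax}) imply $L_{t_s}=[(L^{s/k})_+,L]$, so every $\Tr L^{r/k}$ is conserved. In other words $\int\bQ_s\cdot\delta H_r/\delta\bu\,dx=0$ for all $r$ and $s$. This is involutivity for both brackets. Involutivity for the local operator $\fP_0$ implies that the flows commute.

The $\bQ_s$ have different weights, so it remains to see that none of them vanishes. If $\bQ_s=0$, then $(L^{s/k})_-$ commutes with $L$, so its leading coefficient is constant. Its coefficients have positive weight, hence $(L^{s/k})_-=0$. But for $A=D^m$ and $B=D^n+D^{n-2}$ its residue is $\binom{-s/k}{(s+1)/2}\neq0$. $\square$

\medskip
For the KdV and nonlinear Schr\"odinger equations all higher Hamiltonian operators are weakly nonlocal \cite{MN}. Here the situation is quite different.

\begin{prop}\label{p3}
Let $j\geq1$. The operator $\fP_j$ is weakly nonlocal if and only if $n=2$ and $j=1$. For $n=2$,
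\begin{equation}\label{tail}
(\fP_1)_-=-\frac1k\sum_{s=1,3,\dots,2k-1}\bQ_sD^{-1}\bQ_{2k-s}^T-\frac12\,\bQ_kD^{-1}\bQ_k^T.
\end{equation}
\end{prop}

{\em Proof.} Let $n=2$. Then $\eps=-1$, and the pairs of the second kind in Lemma~\ref{l2} are the multiples of $\kappa_0=(0,B^{-1})$. Thus $\ker E$ has a local basis. We have $N\kappa_s=\bQ_s$ by (\ref{shift}), and $N\kappa_0=\bQ_k$ directly from the definitions. By (\ref{vc}) and (\ref{p1f}),
\[
(\fP_1)_-=\sum G^{\alpha\beta}(N\kappa_\alpha)D^{-1}(N\kappa_\beta)^T,
\]
where $(G^{\alpha\beta})$ is the inverse of the matrix $G_{\alpha\beta}=\langle\kappa_\alpha,\kappa_\beta\rangle_E$.

The $G_{\alpha\beta}$ are constants, so they can be evaluated at the vacuum. There $R_s=D^{s-2}$ and $G_{\alpha\beta}=\kappa_\alpha\cdot E(x\kappa_\beta)$. For $2\leq i\leq m$ we find
\begin{gather*}
J_A(xD^{-i})=-m\delta_{im}D^{m-1},\qquad J_B(xD^{-i})=-2\delta_{i2}D,\\
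J_{AB}(xD^{-i})=c_iD^{m+1-i},
\end{gather*}
where $c_2=c_m=-2$ and $c_i=k$ otherwise. Hence $G_{s,2k-s}=-k$, $G_{00}=-2$, and all other entries vanish. This proves (\ref{tail}).

Now let $n$ be arbitrary, and suppose that $(\fP_j)_-=\sum f_\alpha D^{-1}g_\alpha^T$. We may take each of the families $f_\alpha$ and $g_\alpha$ to be linearly independent over $\mathbb C$. We first show that they are local. Since $\fP_j$ has local coefficients, the Leibniz rule shows that $\sum_\alpha D^l(f_\alpha)D^i(g_\alpha)^T$ is local for all $i,l$. By the Wronskian criterion, a fixed finite set of values of $i$ suffices to solve for the $D^l(f_\alpha)$. These therefore have a common denominator independent of $l$. As $D$ raises the order of every pole, $f_\alpha$ is local. The same argument applies to $g_\alpha$.

We may therefore specialize the fields to constants. Then $\fP_j$ becomes a rational matrix function $\fP_j(p)$ of $p=D$, with no poles except $p=0$. Choose the constants generically, so that the polynomials $A(z)$ and $B(z)$ are coprime and have simple roots. By Lemma~\ref{l1}, $\ker\fP_0$ is spanned by pure exponentials, so $\fP_0(p)^{-1}$ has only simple poles.

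Take distinct roots $z_1,z_2$ of $B$, and write $A/B=c_i/(z-z_i)+d_i+O(z-z_i)$. For large $\lambda$, the polynomial $F$ has roots
\[
z_i(\lambda)=z_i+c_i\lambda^{-1}+c_id_i\lambda^{-2}+\cdots.
\]
Put $p(\lambda)=z_1(\lambda)-z_2(\lambda)$ and $p_0=z_1-z_2\neq0$. Let $\nu$ be the order of vanishing of $p(\lambda)-p_0$ at $\lambda=\infty$. The function $A/B$ is odd, and its residues at different pairs of roots $\pm z_i$ can be chosen freely. So for $n\geq3$ we can arrange $c_1\neq c_2$, which gives $\nu=1$. For $n=2$ we have $c_2=c_1$ and $d_2=-d_1$, with $d_1\neq0$ generically, which gives $\nu=2$.

The operator $X=e^{z_1(\lambda)x}D^{-1}e^{-z_2(\lambda)x}$ satisfies $J_{F(\lambda)}X=0$, and hence also $J_{F(-\lambda)}X^*=0$. Therefore
\[
X_i=\lambda^iX-\eps(-\lambda)^iX^*
\]
solves (\ref{rec}), has the required parity, and satisfies $X_{i+2}=\lambda^2X_i$. The covector $(X_0,-X_1)$ is proportional to $e^{p(\lambda)x}$, and it is nonzero because $X_0+X_1/\lambda=2X$. By (\ref{shift}), $\lambda^2$ is an eigenvalue of $\fP_0^{-1}\fP_1$ at $p=p(\lambda)$.

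So $\lambda^{2j}$ is an eigenvalue of $(\fP_0^{-1}\fP_1)^j=\fP_0^{-1}\fP_j$. This matrix has at most a simple pole at $p_0$, so it is $O(|\lambda|^\nu)$. Hence $2j\leq\nu$, which forces $n=2$ and $j=1$. $\square$

\medskip
Let us recover the results of \cite{Ser} from the case (\ref{ab32}). The covector with components $(\gamma_1,\gamma_2)$ dual to $(u,v)$ is $X=D^{-1}\alpha D^{-1}$, $Y=(\beta D^{-1}+D^{-1}\beta)/2$, where $\alpha=-\gamma_1/2$ and $\beta=-3\gamma_2$. We get
\[
2\fP_0=\operatorname{diag}(D^3-2uD-u_x,\;-9D^3+12vD+6v_x).
\]
With $X_1=fD^{-3}-Y$ and $X_2=D^{-1}gD^{-1}$, system (\ref{sys}) becomes
\begin{align*}
2(g-f)_x&=2A(\alpha)+(2u-v)\beta_x+(2u_x-\tfrac23v_x)\beta,\\
(3f-2g)_x&=(\beta_{xx}-2u\beta)_x.
\end{align*}
Hence $g_x=\frac32(N_1^*\gamma_1+N_2^*\gamma_2)$, where $N_1=A$ and $N_2=2D^3+(2u-3v)D-v_x$. Substitution into (\ref{pp}) gives
\begin{gather*}
\frac23\fP_1=\begin{pmatrix}0&0\\0&\theta\end{pmatrix}
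-\begin{pmatrix}N_1\\N_2\end{pmatrix}D^{-1}\begin{pmatrix}N_1^*&N_2^*\end{pmatrix},\\
\theta=-D^5+10uD^3+15u_xD^2+(9u_{xx}-16u^2)D+2u_{xxx}-16uu_x.
\end{gather*}
On expansion, $2\fP_0$ and $\frac23\fP_1$ are the two operators of \cite{Ser}. (The coefficient $27u_x-12v_x$ printed in the entry $P_{22}$ there should read $27u_x-18v_x$, as skew-adjointness requires.) Thus $\fR$ is the operator of \cite{ka}. Moreover $H_1=v/3-2u$, $\bQ_1=\bu_x$, and $\bQ_3$ is the system (\ref{ks}). By Proposition~\ref{p3}, none of the higher operators $\fP_2,\fP_3,\dots$ of (\ref{ks}) is weakly nonlocal.

The next case with $n=2$ is $A=D^5+uD^3+D^3u+qD+Dq$, $B=D^2+v$. Its flow $\bQ_3$ is
\begin{align*}
u_t&=5(u-v)_{xxx}+3q_x-vu_x-2uv_x,\\
q_t&=-3(u-v)_{xxxxx}-2q_{xxx}+4uu_{xxx}+3u_xu_{xx}+3u_xv_{xx}-2uv_{xxx}\\
&\qquad+(2u-v)q_x+(2u_x-4v_x)q,\\
v_t&=(u-v)_{xxx}+2uv_x+4vu_x-6vv_x,
\end{align*}
and $(\fP_1)_-=-\frac13(\bQ_1D^{-1}\bQ_5^T+\bQ_5D^{-1}\bQ_1^T)-\frac56\bQ_3D^{-1}\bQ_3^T$.

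\medskip
We finally come to nonlocal symmetries, again for arbitrary $m$ and $n$. Fix an invertible constant $n\times n$ matrix $\eta$ with $\eta^T=\eps\eta$. Introduce a row $\phi(\lambda)=\sum_{j\geq0}\phi_j\lambda^{-j}$ of length $n$, with components $\phi^i(\lambda)$. Let $\cW$ be the differential algebra generated by $\bu$ and the components of all $\phi_j$, subject to
\begin{equation}\label{cov}
F\phi=0,\qquad
\Gamma:=\bigl(\langle\phi^i(-\lambda),\phi^l(\lambda)\rangle_F\bigr)_{i,l}=-\lambda\eta.
\end{equation}
The first relation says that $B\phi_0=0$ and $B\phi_{j+1}=A\phi_j$, and it makes $\Gamma$ constant. The leading term of the second is $\langle\phi_0^i,\phi_0^l\rangle_B=\eta_{il}$. In particular the Wronskian of $\phi_0$ is invertible in $\cW$.

Every such basis $\phi_0$ of $\ker B$ extends to a solution of (\ref{cov}), so these relations impose nothing on $\bu$. Indeed, any extension satisfying $F\phi=0$ has $\Gamma=-\lambda\eta g$, where $g=1+O(\lambda^{-1})$ is constant and $g(-\lambda)^T\eta=\eta g(\lambda)$. It suffices to replace $\phi$ by $\phi g^{-1/2}$.

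Consider the twisted current algebra
\[
\fg=\{a\in\lambda\,\mathfrak{gl}_n[\lambda]:\ a(-\lambda)^T\eta+\eta a(\lambda)=0\}
=\fg_0\oplus\lambda\mathbb C[\lambda^2],
\]
where $\fg_0$ is the traceless part. For $a\in\fg$ put
\[
X^a=\phi(\lambda)a(\lambda)\eta^{-1}D^{-1}\phi(-\lambda)^T=\sum_jX_j^a\lambda^{-j},\qquad
\bS_a=(J_AX_{-1}^a,\,J_BX_0^a).
\]
By (\ref{cov}), $FX^a$ and $X^aF$ are differential operators. So $J_FX^a=0$, that is, the $X^a_j$ satisfy (\ref{rec}). The condition on $a$ gives $(X_j^a)^*=(-1)^j\eps X_j^a$. Hence $\bS_a$ is a tangent vector, and (\ref{shift}), with the indices shifted by one, gives
\begin{equation}\label{rs}
\fR\bS_a=\bS_{\lambda^2a}.
\end{equation}

\begin{prop}\label{p4}
The flows $\bQ_s$ and $\bS_a$ lift to derivations $\partial_s$ and $\delta_a$ of $\cW$ which commute with $D$ and satisfy
\[
[\partial_r,\partial_s]=0,\qquad[\partial_s,\delta_a]=0,\qquad[\delta_a,\delta_b]=\delta_{[a,b]}.
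\]
For odd $j$ we have $\delta_{\lambda^j}=\partial_{jk}$. The symmetry $\bS_a$ is local only if $a$ is scalar. Consequently these derivations span the direct sum of $\fg_0$ and the abelian algebra of the local flows $\bQ_s$.
\end{prop}

{\em Proof.} Both lifts have the form
\begin{equation}\label{lift}
\delta F=\tilde VF-FV,\qquad \delta\phi=V\phi+\phi a,
\end{equation}
where $V,\tilde V$ are differential operators polynomial in $\lambda$, and $\tilde V(\lambda)^*=-V(-\lambda)$.

For $\partial_s$ take $a=0$, $V=(\tL^{s/k})_+$ and $\tilde V=(L^{s/k})_+$. For $\delta_a$ let $U=\sum_{j\geq0}X^a_{-1-j}\lambda^j$ be the polynomial part of $X^a/\lambda$, and take $V=(UF)_+$ and $\tilde V=(FU)_+$. Then (\ref{rec}) gives
\[
\delta_aF=J_FU=J_AX^a_{-1}-\lambda J_BX^a_0,
\]
as required. By (\ref{cov}) we have $(X^aF)\phi=-\lambda\phi a$. Since $V-X^aF/\lambda$ has no positive powers of $\lambda$, neither has $V\phi+\phi a$. So (\ref{lift}) defines $\delta\phi_j$ for every $j$.

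Clearly (\ref{lift}) preserves the relation $F\phi=0$. The identity
\[
\langle f,g\rangle_{G_1G_2}=\langle f,G_2g\rangle_{G_1}+\langle G_1^*f,g\rangle_{G_2}
\]
shows that $\langle f,g\rangle_{\tilde VF-FV}-\langle\tilde V^*f,g\rangle_F+\langle f,Vg\rangle_F=0$ whenever $Fg=F^*f=0$. Hence $\delta\Gamma=a(-\lambda)^T\Gamma+\Gamma a=0$, and the derivations are well defined on $\cW$.

For $V=\sum V_i\lambda^i$ put $\hat V=\sum V_i\tL^i$. This substitution annihilates left multiples of $F$. Applied to (\ref{lift}), it gives $\delta\tL=[\hat V,\tL]$. For $\delta_a$ we have $(UF)_-=(X_{-1}^aA)_-$, so $\hat V=-(X_{-1}^aA)_-$ has negative order.

Let $f$ be a polynomial in $\tL^{1/k}$ with constant coefficients, and let $a\in\fg$. We say that a derivation $\delta$ commuting with $D$ has {\em type} $(f,a)$ if some differential operator $V$, polynomial in $\lambda$, satisfies
\[
\delta\phi=V\phi+\phi a,\qquad\delta\tL=[\hat V,\tL],\qquad(\hat V-f)_+=0.
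\]
Thus $\partial_s$ has type $(\tL^{s/k},0)$ and $\delta_a$ has type $(0,a)$.

A derivation of type $(0,0)$ vanishes. Indeed, modulo left multiples of $F$ we may assume that $\ord V_i<n$ for all $i\geq1$. Since $V\phi=\delta\phi$ has no positive powers of $\lambda$, the highest such $V_i$ annihilates $\phi_0$, and so it is zero. Then $V=\hat V$ is a differential operator of negative order, hence $V=0$. Thus $\delta\phi=0$ and $\delta\tL=0$. Now $(\delta B)\phi_0=0$ gives $\delta B=0$, and then $\delta A=0$. It follows that a derivation is determined by its type.

Let $\delta'$ and $\delta''$ have types $(f',a')$ and $(f'',a'')$, with operators $V'$ and $V''$. Put $V=\delta'V''-\delta''V'+[V'',V']$. Then
\[
[\delta',\delta'']\phi=V\phi+\phi[a',a''].
\]
From $\delta'\tL^i=[\hat V',\tL^i]$ and its analogue for $\delta''$ we get
\[
\hat V=\delta'\hat V''-\delta''\hat V'+[\hat V'',\hat V'],\qquad
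[\delta',\delta'']\tL=[\hat V,\tL].
\]
Write $\hat V'=f'+\rho'$ and $\hat V''=f''+\rho''$, with $\rho',\rho''$ of negative order. As $\delta'f''=[\rho',f'']$ and $\delta''f'=[\rho'',f']$, the operator $\hat V=\delta'\rho''-\delta''\rho'+[\rho'',\rho']$ has negative order. So $[\delta',\delta'']$ has type $(0,[a',a''])$, which proves all the commutation relations. The choice $V=(\tL^j)_+-\lambda^j$ shows that $\partial_{jk}$ also has type $(0,\lambda^j)$. Therefore $\partial_{jk}=\delta_{\lambda^j}$.

Finally, suppose that $\bS_a$ is local for some nonzero $a\in\fg_0$, and let $\bar a$ be the leading coefficient of $a$. Specialize the fields to generic constants, and take any normalized basis $\phi_0$ of $\ker B$. All $\phi_j$ are then finite sums of polynomials in $x$ times exponentials, while $J_FU$ has constant coefficients. So for each $p\neq0$, the part of $U$ containing $e^{px}$ lies in $\ker J_F$.

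We claim that this part is zero in $\cX_m$. Otherwise, its leading coefficient in $x$ gives a nonzero $U_p\in\ker J_F$ which is proportional to $e^{px}$ and polynomial in $\lambda$. For all but finitely many $\lambda\in\mathbb C$, we have $(U_pF)_+=e^{px}M(D)$ with $M\neq0$ and $\deg M<m$. The equation $J_FU_p=0$ says that $F(z)$ divides $F(z+p)M(z)$. Hence $F(z)$ and $F(z+p)$ have a common root. So $A/B$ takes equal values at $z$ and $z+p$ for infinitely many $z$, which is impossible for a nonconstant rational function.

In particular, the leading coefficient $\phi_0\bar a\eta^{-1}D^{-1}\phi_0^T$ of $U$ contains no exponentials. By Lemma~\ref{l1}, the endomorphism of $\ker B$ with matrix $\bar a$ in the basis $\phi_0$ is diagonal on the exponential solutions, so it commutes with $D|_{\ker B}$. The latter is a nonzero element of the isometry algebra of $\langle\cdot,\cdot\rangle_B$. This algebra is $\mathfrak{sp}_n$ for even $n$ and $\mathfrak{so}_n$ for odd $n$, so it is simple and acts irreducibly. As $\phi_0$ is arbitrary, $\bar a$ commutes with all conjugates of that element, hence with the whole algebra. By Schur's lemma $\bar a$ is scalar, contradicting $\operatorname{tr}\bar a=0$. $\square$

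\medskip
For (\ref{ks}) we have $\fg_0=\lambda^2\mathfrak{sl}_2[\lambda^2]$. We may take $\phi_0=(w,wz)$, where $w_{xx}=vw/3$ and $z_x=w^{-2}$; these are the nonlocal variables of \cite{Ser}. The symmetries $\bK_2,\bK_3,\bK_4$ are defined there, together with $\bK_1=\bu_x$, as the left factors in the nonlocal part of $\fR$.

Apply (\ref{vc}) to the triangular system $\fP_0\xi=\bQ$, $E\zeta=N^*\xi$ which defines $\fR\bQ$. It shows that these left factors are values of $\fP_1$ on $\ker\fP_0$. For $\xi=(X,0)$ with $J_AX=0$, system (\ref{sys}) is solved by $X_1=X_2=0$, which gives the value zero. By Lemma~\ref{l1}, the covectors $(0,Y)$ with $J_BY=0$ are the $(X^a_{-3},-X^a_{-2})$ with $a\in\lambda^2\mathfrak{sl}_2$, and they give the values $\bS_a$. The values are ambiguous only up to $N(\ker E)=\mathbb C\bu_x$.

The formulas in \cite{Ser} show that $\bK_1,\dots,\bK_4$ are linearly independent. They therefore span the same space as $\bu_x$ and the $\bS_a$ with $a\in\lambda^2\mathfrak{sl}_2$. By (\ref{rs}), for any choice of integration constants the symmetries $\fR^j\bK_\alpha$ span exactly the space $\{\bS_a:a\in\fg\}$. Proposition~\ref{p4} now answers Sergyeyev's question. {\em The symmetries $\fR^j\bK_\alpha$, $\alpha=2,3,4$, lift to the covering (\ref{cov}), and there their commutators with all the local symmetries $\bQ_s$ vanish. Together with the $\bQ_s$ they span the direct sum of $\lambda^2\mathfrak{sl}_2[\lambda^2]$ and an abelian algebra, with $\fR$ acting as multiplication by $\lambda^2$.}

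Proposition~\ref{p3} concerns only the operators $\fR^j\fP_0$. We have not classified all Hamiltonian operators of these hierarchies, nor all symmetries in the covering (\ref{cov}).

\end{document}
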